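# A rigorous quartic superfluid in the two-component Bose–Hubbard model with synthetic pair hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two-component Bose–Hubbard model with synthetic pair hopping has a quartic superfluid phase. In an open region of parameters, at large filling and with attractive interspecies interaction, the four-atom operator $ab^3$ has almost saturated long-range order. All one-, two- and three-atom condensate correlations decay exponentially, and particle numbers not divisible by four are gapped. The result holds in the thermodynamic limit, at zero temperature in every dimension $d\ge2$ and at low positive temperature for $d\ge3$. The same model has such a phase for every composite charge $r\ge2$. Earlier evidence for quartic superfluidity in this model was numerical and concerned an operator that breaks no symmetry.

---

Bose mixtures in optical lattices can be superfluid without any single-atom condensate. Paired and counterflow superfluids are the known two-particle examples [1], and the second has been observed [2]. The next case is four-particle order, the bosonic counterpart of charge-4e superconductivity [3]. Liu and Lin [4] proposed that it occurs when synthetic pair hopping (SPH) [5] is added to the two-component Bose–Hubbard model. Their cluster mean-field diagram contains a paired super-counter-fluid (PSCF), in which $\langle(ab^\dagger)^2\rangle\neq0$ while the lower order parameters vanish. However, $(ab^\dagger)^2$ is itself a term of the Hamiltonian, so its expectation signals no broken symmetry. This leaves a basic question: does the model have a phase in which four atoms condense spontaneously and fewer atoms do not?

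Composites of one atom with several atoms of another species are known from perturbation theory [6] and from one-dimensional bosonization [7]. Recent simulations find fermionic quartet condensates [8]. Rigorous quartet order is known for specially constructed fermion models [9,10]. The proofs in Ref. [10] use explicit quartet transfer, which reduces the model to a spin system with exact ground states or reflection positivity [11]. For their Hamiltonian with only two-body interactions, those authors use a strong-coupling expansion and a long-wavelength field theory. We know of no proof of a quartic condensate in a model with only single-particle hopping and on-site two-body interactions.

In this work we give such a proof for the Hamiltonian of Ref. [4], without truncating the bosons. Our couplings differ from the repulsive, low-filling ones simulated there. We use "superfluid" in the sense of off-diagonal long-range order [12].

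***Model—*** On the periodic lattice $\Lambda=(\mathbb Z/L\mathbb Z)^d$, let

$$
\begin{aligned}
H={}&-J\sum_{\langle x,y\rangle}(a_x^\dagger a_y+b_x^\dagger b_y+\text{H.c.})+W\sum_x(a_x^{\dagger2}b_x^2+\text{H.c.})\\
&+\sum_x\Big[\tfrac{U_{aa}}2n_a(n_a-1)+\tfrac{U_{bb}}2n_b(n_b-1)+U_{ab}n_an_b-\mu(n_a+n_b)\Big]_x .
\end{aligned}\tag{1}
$$

For $W\ne0$, the phase rotations that preserve $H$ are $(a,b)\to(e^{i\phi}a,\pm e^{i\phi}b)$. Call the change of total particle number produced by an operator its *charge*. A four-boson product of charge $0$ or $\pm2$ transforms like $1$, $ab^\dagger$, $a^2$, $ab$, or an adjoint of these. A quartic order parameter with a new quantum number must therefore have charge $\pm4$.

Fix an integer $r\ge2$ and put $q=r-1$. The quartic case is $r=4$. In a suitable energy unit, parametrize the couplings by $\epsilon,h,\bar n,t$:

$$
\begin{gathered}
U_{aa}=2(q^2+q\zeta+\epsilon),\qquad U_{bb}=2(1-\zeta+\epsilon),\qquad U_{ab}=-2q+(q-1)\zeta+2\epsilon,\\
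\mu=\epsilon(2\bar n-1)-q,\qquad J=t/\bar n,\qquad \zeta=\frac{r-2-h}{\bar n-1}.
\end{gathered}\tag{2}
$$

Up to a constant, the square bracket in Eq. (1) then equals

$$
V=m^2-hm+\zeta m\sigma+\epsilon\sigma^2,\qquad m=qn_a-n_b,\qquad \sigma=n_a+n_b-\bar n. \tag{3}
$$

The preferred fillings are $\bar n_a=\bar n/r$ and $\bar n_b=q\bar n/r$. The composite $Q=ab^{q}$ leaves $m$ unchanged.

***Quartic superfluid phase—*** Let $\langle\cdot\rangle$ be the Gibbs state at inverse temperature $\beta$. The ground state is its limit as $\beta\to\infty$ at fixed $L$. Let $E(N)$ be the lowest eigenvalue of $H$ with $N$ atoms, and let $E_0=\min_NE(N)$.

**Theorem.** *Fix $d\ge2$, $r\ge2$ and $0<\eta<1/2$. There is $c>0$ such that the following statements hold whenever*

$$
0<t\le c,\qquad |W|\bar n^2\le c,\qquad |h|\le\tfrac14,\qquad 0<\epsilon\le c\,t^{2r},\qquad \bar n\ge\frac1{c\,\epsilon}. \tag{4}
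$$

*(i) In the ground state for $d\ge2$, and at every $\beta\ge1/\epsilon$ for $d\ge3$,*

$$
\liminf_{L\to\infty}\frac1{|\Lambda|^2}\sum_{x,y}\langle Q_x^\dagger Q_y\rangle\ \ge\ (1-\eta)\,\bar n_a\bar n_b^{\,q}.
$$

*(ii) Let $O$ be any product of boson operators on finitely many sites whose charge is not divisible by $r$. Its translates satisfy*

$$
|\langle O_x^\dagger O_y\rangle|\le C_O\,e^{-|x-y|},
$$

*where $C_O$ is independent of $L$ and of $\beta\in[1/\epsilon,\infty]$.*

*(iii) If $r$ does not divide $N$, then*

$$
E(N)-E_0\ge\big[32\,(2+\ln(2d+2))\big]^{-1}.
$$

*In contrast, $E(N_0+r)-E_0=O(1/L)$ for some ground-state particle number $N_0$.*

Together with the energy unit, $(\epsilon,h,\bar n,t,W)$ are local coordinates for the six couplings of Eq. (1). Conditions (4) therefore contain an open set of couplings. For $r=4$ this set lies near $U_{aa}:U_{bb}:U_{ab}=9:1:-3$, and it includes $W=0$ and both signs of $W$. Table I compares the resulting phase with those of Ref. [4].

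**Table I.** Quartic phases of Eq. (1) at $W\neq0$.

| Phase | Defining order | Phase symmetry broken | Evidence |
|---|---|---|---|
| PSCF [4] | $(ab^\dagger)^2$ | none | numerical |
| Symbiotic counterflow phase [4] | $ab^\dagger$ and $(ab^\dagger)^2$ | $\mathbb Z_2$ only | numerical |
| This work | $ab^3$ | particle-number $U(1)$, down to $\mathbb Z_4$ | proof |

***Mechanism—*** Changing $m$ costs an energy of order one, while adding a whole composite costs very little. A site with $m=0$ holds a multiple of $r$ atoms. Any other charge must travel along a chain of excited sites, and a Peierls estimate for such chains gives (ii) and the gap in (iii).

For (i), we insert the world lines of one composite along a random route from $x$ to $y$ and estimate a second moment. Its interaction with the other atoms cancels exactly, except where two independent routes meet. Routes that rarely meet were constructed by Benjamini, Pemantle and Peres [13] and applied to classical long-range order in Ref. [14]. Averaging trajectory changes over such routes, with cancellation away from encounters, is also the basis of the recent proof of single-particle condensation in the dilute hard-sphere gas [15]. We use that idea. Here the inserted object is a composite that moves forward in imaginary time, so it is never obstructed, and one trace inequality controls all encounters. Complete proofs follow in the Supplemental Material.

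***Experimental detection—*** For $r=4$, part (ii) implies that the momentum distributions of atoms, and of two- and three-atom molecules, stay bounded as the volume grows. Part (i) gives a macroscopic zero-momentum peak for $ab^3$ molecules. Part (iii) implies that the ground-state atom number is a multiple of four. The constant $c$ is not optimized, so the theorem does not determine experimentally convenient parameters.

***Conclusions—*** The Hamiltonian (1) has a spontaneously ordered quartic phase, stable in the thermodynamic limit and, for $d\ge3$, at positive temperature. It belongs to a family containing every composite charge. The phase tolerates SPH but does not require it. Whether it also occurs with purely repulsive couplings or at low filling remains open.

## Supplemental Material

Throughout, $C$ denotes constants that depend only on $d,r,\eta$. The constant $c$ is taken small compared with all of them.

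### S1. World lines and a local energy bound

The substitution $b\to ib$ reverses the sign of $W$ and multiplies monomials by phases, so assume $W\le0$. Then $H=\sum_xV_x-T$, where $T$ has nonnegative entries in the Fock basis. Put

$$\Phi=m^2+\epsilon\sigma^2 .$$

Conditions (4) give $|\zeta|\le\epsilon\le1/16$. Since $m$ is an integer,

$$
V\ge\tfrac12\Phi,\qquad (n_\alpha-\bar n_\alpha)^2\le2\Phi/\epsilon\quad(\alpha=a,b). \tag{S1}
$$

Write $n=n_a+n_b$, and let $T_x$ be the sum of the terms of $T$ that act on $x$. A hopping term on the bond $xy$ is at most $J(n_x+n_y)$, and the SPH term is at most $|W|n_x^2$. Both $n/\bar n$ and $(n/\bar n)^2$ are at most $2+2\sigma^2/\bar n^2\le2+2\Phi$. Hence $T_x$, and any partial sum of its Hermitian terms, obeys

$$
T_x\le Cc\Big(1+\sum_{|y-x|\le1}\Phi_y\Big). \tag{S2}
$$

In particular, $Z=\operatorname{Tr}e^{-\beta H}$ is finite.

Expand $Z$ in powers of $T$, in each finite-dimensional sector of fixed $N$. A *configuration* $\omega$ is a periodic history of nonnegative occupations $\mathbf n=(n_a,n_b)$ with finitely many *events*, which are hops and conversions $aa\leftrightarrow bb$. Its weight is

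$$
w(\omega)=\exp\Big(-\int_0^\beta\sum_xV_x\,ds\Big)\prod_{\rm events}(\text{matrix element of }T).
$$

Each matrix element is $J$ or $|W|$ times a product of Bose factors $\sqrt k$, and each $k\geq1$ increases with the corresponding occupation. The measure $d\omega$ sums over initial states and event sequences and integrates over ordered event times. Then $Z=\int w\,d\omega$.

We also allow *sources*, which are prescribed jumps of $\mathbf n$ at prescribed sites and times, with weight one. They represent shift operators of norm at most one.

**Lemma 1.** *If $\beta\ge1/\epsilon$ and $0\le\lambda_x\le1/4$, then*

$$
\operatorname{Tr}e^{-\beta(H-\sum_x\lambda_x\Phi_x)}\le Z\,e^{Cc\beta\sum_x\lambda_x}.
$$

*Proof.* For $G\subset\Lambda$, let $H_G$ contain the terms of $H$ supported in $G$, and let $Z_G$ be its partition function. Define

$$
f_G(\lambda)=\beta^{-1}\ln\big[\operatorname{Tr}e^{-\beta(H_G-\sum\lambda_x\Phi_x)}/Z_G\big].
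$$

This function is convex and vanishes at $\lambda=0$.

Take a nonempty $B\subset G$, and let $\partial B$ be its set of neighbours in $G\setminus B$. Equations (S1) and (S2) give, with $\theta=Cc$,

$$
H_G-\tfrac14\sum_B\Phi_x\ \ge\ H_{G\setminus B}-\theta\sum_{\partial B}\Phi_y+\sum_B\big(\tfrac18\Phi_x-\theta\big).
$$

Since $\beta\epsilon\ge1$, the one-site trace of $e^{-\beta\Phi/8}$ is at most $C\le e^{Cc\beta}$. Freezing the sites of $B$ in a Fock state with $m=0$ and $|\sigma|\le r$ shows that $Z_G\ge e^{-\beta\epsilon r^2|B|}Z_{G\setminus B}$. Convexity now gives

$$
f_G(\tfrac14\mathbf 1_B)\le C_0c|B|+4\theta f_{G\setminus B}(\tfrac14\mathbf 1_{\partial B}).
$$

We have $|\partial B|\le2d|B|$ and may assume $8d\theta\le1/2$. Induction on $|G|$ then yields $f_G(\frac14\mathbf 1_B)\le2C_0c|B|$.

Finally, $\lambda=\int_0^1\frac14\mathbf 1_{\{4\lambda_x>v\}}\,dv$, so convexity proves the lemma. ∎

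Differentiating at $\lambda=0$ gives $\langle\Phi_x\rangle\le Cc$.

Cut the time circle into $M=\beta/\tau$ *windows* of length $\tau$. A *cell* $\kappa$ is one site during one window, and $\Phi_\kappa$ is the time integral of $\Phi$ over that cell. Hölder's inequality for traces states that, if $\|A_j\|\le1$,

$$
\Big|\operatorname{Tr}\prod_{j=1}^MA_je^{-\tau H_j}\Big|\le\prod_{j=1}^M\big(\operatorname{Tr}e^{-\beta H_j}\big)^{1/M}. \tag{S3}
$$

Combine this with Lemma 1. For any fixed sources on window boundaries and any $0\le\lambda_\kappa\le1/4$,

$$
\int w\,e^{\sum_\kappa\lambda_\kappa\Phi_\kappa}\,d\omega\le Z\,e^{Cc\tau\sum_\kappa\lambda_\kappa}. \tag{S4}
$$

### S2. Random routes

We use the following result (Ref. [13], Theorem 1.1(a) and Lemma 3.1, applied to two independent coordinates with exponent $3/4$). There are a random sequence $\mathbf S_j\in\mathbb Z^2$ and constants $C$ and $\vartheta<1$ with these properties. The sequence starts at $\mathbf S_0=0$, each coordinate changes by $\pm1$ at each step, and every deterministic sequence $(\mathbf v_j)$ satisfies

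$$
\mathbb P\big(\#\{j:\mathbf S_j=\mathbf v_j\}\ge\ell\big)\le C\vartheta^\ell . \tag{S5}
$$

Call a pair $x,y$ *distant* if their first coordinates are at torus distance at least $\eta L$. For large $L$, at least a fraction $1-3\eta$ of all pairs are distant.

Put $k_*=\lfloor\eta L\rfloor$. For a distant pair, choose points $v_0=x,\dots,v_{k_*}=y$ along a shortest path, with bounded increments and strictly monotone first coordinate. Set

$$
y_k=v_k+\mathbf S_{\min(k,\,k_*-k)},
$$

where $\mathbf S$ acts in the last two coordinates. Consecutive points $y_k$ are at most some $R=R(d,\eta)$ apart. Join $y_{k-1}$ to $y_k$ by a shortest path, padded with rests to exactly $R$ *steps*. This defines a random route of $Rk_*$ steps from $x$ to $y$.

Two routes *meet* at a step if the sets of sites they use in that step intersect.

**Lemma 2.** *There is $\alpha>0$, independent of $L,x,y$, such that the number $I$ of meeting steps of two independent routes satisfies $\mathbb Ee^{\alpha I}\le1+\eta$. If $d\ge3$, two steps whose indices differ by at least $2R$ never share a site, whether they belong to the same route or to different routes.*

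*Proof.* A meeting between $y_{k-1}$ and $y_k$ requires $|\mathbf S_j-\mathbf S'_j|\le2R$, where $j=\min(k,k_*-k)$. The torus creates no additional coincidences, because each coordinate of this difference has modulus at most $k_*\le L/2$. Thus $I$ is at most $2R$ times the number of such $j$.

Condition on $\mathbf S'$ and apply (S5) to each of the finitely many possible differences. This gives a uniform exponential tail for $I$, and hence the first claim.

If $d\ge3$, the first coordinate during the $k$th group of $R$ steps lies between those of $v_{k-1}$ and $v_k$. These coordinates are strictly monotone and span at most $L/2$, which proves the second claim. ∎

### S3. Long-range order

**Inserting a composite.** Choose $\tau\in[1,2]$ such that $M=\beta/\tau$ is an integer. Give each step of the route $K$ consecutive windows, where $K=\lceil C_1t^{-r}\rceil$ and $C_1=C_1(d,r,\eta)$ is fixed below.

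A *thread* $\gamma$ consists of one $a$ world line and $q$ labelled $b$ world lines that follow the route forward in time. For each step that moves, choose one of its $K$ windows uniformly and independently. Each of the $r$ atoms hops at an independent uniform time in that window.

The route and the chosen windows form the *skeleton* of $\gamma$. The probability density $p(\gamma)$ is the probability of the skeleton times $\tau^{-1}$ for each hop. Let $\mathbf g$ be the occupation carried by the thread, and put $\mathbf u=(1,q)$.

A thread may wind around the time circle. We need the following property: thread windows with different indices that coincide on the circle use disjoint sites, both within one thread and for two threads.

- For $d\ge3$, this follows from Lemma 2, because $M\ge t^{-2r}/(2c)\ge(2R+2)K$.
- For $d=2$, we take $\beta$ larger than the duration of the thread, which suffices for the ground state.

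In particular, $0\le\mathbf g\le\mathbf u$.

Adding a thread to a configuration without sources is always possible, since it only raises occupations. The result has a source $+\mathbf u$ at $(x,0)$ and a source $-\mathbf u$ at $(y,s)$, where $s=Rk_*K\tau \bmod\beta$. Let $A_x^\dagger$ be the operator that raises $\mathbf n_x$ by $\mathbf u$ with amplitude one. The total weight of configurations with these two sources, divided by $Z$, is

$$
G(x,y)=Z^{-1}\operatorname{Tr}\big(e^{-(\beta-s)H}A_y\,e^{-sH}A_x^\dagger\big).
$$

Draw a configuration from $w/Z$ and add an independent thread. The result has probability density

$$
\rho(\omega)=Z^{-1}\sum_{\gamma\subset\omega}p(\gamma)\,w(\omega-\gamma).
$$

Here $\gamma\subset\omega$ means a skeleton together with an ordered choice of matching hops of $\omega$, such that $\mathbf n\ge\mathbf g$. We have used that summing over chosen events is equivalent to integrating their times independently of the other events.

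Since $\int\rho\,d\omega=1$, the Cauchy–Schwarz inequality gives

$$
1\le G(x,y)\,\Sigma,\qquad
\Sigma=\frac1Z\int d\omega\sum_{\gamma,\gamma'\subset\omega}p(\gamma)p(\gamma')\,
\frac{w(\omega-\gamma)\,w(\omega-\gamma')}{w(\omega)}. \tag{S6}
$$

**Removing two threads.** Fix both skeletons. Call a window index

- *free* if the two threads use disjoint sites in it;
- *soft* if they share a site and at least one of them rests;
- *hard* if they share a site and both move.

Call the hops of $\gamma$ and $\gamma'$ *marked*. A hop can be marked by both threads only in a hard window, and we then call it *shared*. Fix also the pattern of shared hops. There are at most $C$ patterns per hard window.

Define a configuration $\tilde\omega$ by deleting all marked hops. In cells visited by neither thread, keep the occupations of $\omega$. In the other cells, set:

- *Free window:* $\tilde{\mathbf n}=\mathbf n-\mathbf g-\mathbf g'$.
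- *Soft window:* name the threads so that $\gamma'$ rests, and put $\tilde{\mathbf n}=\mathbf n-\mathbf g$.
- *Hard window:* $\tilde{\mathbf n}=\mathbf n-\boldsymbol\delta+2\mathbf u$, where $\boldsymbol\delta$ is the net change caused by marked hops since the window began. Then $\mathbf n\le\tilde{\mathbf n}\le\mathbf n+4\mathbf u$.

In every case $\tilde{\mathbf n}\ge0$, and $\tilde{\mathbf n}$ does not jump at the deleted hops. Thus $\tilde\omega$ is a configuration whose sources lie on window boundaries. Those sources are determined by the skeletons and the pattern.

The map from $\omega$ and its marked hops to $\tilde\omega$ and the marked times is injective and preserves the measure. It therefore suffices to bound

$$
\mathcal R=\frac{w(\omega-\gamma)\,w(\omega-\gamma')}{w(\omega)\,w(\tilde\omega)}
$$

and then integrate against $w(\tilde\omega)$.

The powers of $J$ and $|W|$ cancel in $\mathcal R$, except for one factor $J^{-1}$ per shared hop. Everything else factorizes over cells. In a cell visited by neither thread, the factor is one. Outside hard windows, it is also one in a cell visited only by $\gamma$, because there $\omega-\gamma'=\omega$ and $\omega-\gamma=\tilde\omega$. The same holds with the threads exchanged. Two cases remain.

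**The common cell of a soft window.** Here $\tilde\omega=\omega-\gamma$, so the factor is the weight of $\omega-\gamma'$ in this cell divided by that of $\omega$. These two configurations have the same events in the cell, and their occupations differ by $\mathbf u$. The ratio of Bose factors is therefore at most one.

Since $\mathbf u$ does not change $m$,

$$
V(\mathbf n)-V(\mathbf n-\mathbf u)=\zeta rm+\epsilon(2r\sigma-r^2)
\le C\epsilon\,(1+|\tilde m|+|\tilde\sigma|)\le\sqrt\epsilon\,(C+\tilde\Phi).
$$

The last step uses $\epsilon(|\tilde m|+|\tilde\sigma|)\le2(\epsilon\tilde\Phi)^{1/2}$. The cell contributes at most

$$
\exp\big(C\sqrt\epsilon+\sqrt\epsilon\,\tilde\Phi_\kappa\big). \tag{S7}
$$

**The cells of a hard window.** There are at most three such cells. Let $X$ be the sum of their $\tilde\Phi_\kappa$. The occupations in the four configurations differ by bounded amounts, so

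$$
V(\mathbf n)+V(\tilde{\mathbf n})-V(\mathbf n-\mathbf g)-V(\mathbf n-\mathbf g')
\le C(1+|\tilde m|+\epsilon|\tilde\sigma|)\le C+\tilde\Phi/8 .
$$

The diagonal terms thus contribute at most $Ce^{X/8}$. The Bose factors are of three kinds.

- An unmarked event contributes at most one, because $\mathbf n-\mathbf g$ and $\mathbf n-\mathbf g'$ are at most $\mathbf n$, and $\mathbf n\le\tilde{\mathbf n}$.
- A hop marked only by $\gamma$ appears only in $\omega-\gamma'$ and in $\omega$, so it also contributes at most one. The same holds for $\gamma'$.
- A shared hop contributes $1/(J\sqrt{k_1k_2})$, including its factor $J^{-1}$, where $k_1,k_2\ge1$ are occupations in $\omega$.

For the last kind, let $\alpha$ be the species that hops. If $k_i\ge\bar n_\alpha/2$, then $1/(Jk_i)\le2r/t$. Otherwise (S1) gives $\tilde\Phi\ge\epsilon\bar n^2/C\ge\bar n$ at that site and time. In both cases,

$$
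\frac1{Jk_i}\le\frac Ct\,(1+\tilde\Phi).
$$

Now use $1/\sqrt{k_1k_2}\le1/k_1+1/k_2$ and integrate the marked times at fixed $\tilde\omega$. Each unshared time, in any window, has density $\tau^{-1}$ and integrates to one. Each shared time carries $\tau^{-2}$ and gives at most $C(1+X)/t$. A hard window has at most $r$ shared hops. Its total contribution, summed over patterns, is therefore at most

$$
Ct^{-r}(1+X)^re^{X/8}\le Ct^{-r}e^{X/4}. \tag{S8}
$$

The same bound holds for each pattern separately.

**Summing the encounters.** For each pair of skeletons and each pattern, extend the integral to all $\tilde\omega$ with the prescribed sources. Apply (S4) with $\lambda_\kappa=\sqrt\epsilon$ in the common cells of soft windows and $\lambda_\kappa=1/4$ in the cells of hard windows. If $N_s$ and $N_h$ count the soft and hard windows, we obtain

$$
\Sigma\le\mathbb E\Big[e^{C\sqrt\epsilon\,N_s}\,(Ct^{-r})^{N_h}\Big],
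$$

where the expectation is over two independent skeletons.

Condition on the routes. Soft and hard windows occur only in meeting steps. Each such step has at most $K$ soft windows. It has a hard window only if both threads choose the same window, which has probability $1/K$ independently for each step. Hence

$$
\Sigma\le\mathbb E\Big[e^{CK\sqrt\epsilon}\big(1+Ct^{-r}/K\big)\Big]^I .
$$

Choose $C_1$ so that $Ct^{-r}/K\le\alpha/2$, with $\alpha$ now the constant of Lemma 2. Since $\sqrt\epsilon\le\sqrt c\,t^r$, a small $c$ also gives $CK\sqrt\epsilon\le\alpha/2$. The bracket is then at most $e^\alpha$. Lemma 2 and (S6) yield

$$
G(x,y)\ge\frac1{1+\eta}\qquad\text{for every distant pair.} \tag{S9}
$$

**Passing to equal times.** For all other pairs, $G(x,y)\ge0$. Put $\hat A=\sum_xA_x$. The function

$$
s\mapsto Z^{-1}\operatorname{Tr}\big(e^{-(\beta-s)H}\hat A\,e^{-sH}\hat A^\dagger\big)
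$$

is convex on $[0,\beta]$, since it is a sum of exponentials with nonnegative coefficients. Each of its endpoint values is at most $\sum_{x\ne y}\langle A_yA_x^\dagger\rangle+|\Lambda|$. Summing (S9) therefore gives

$$
|\Lambda|^{-2}\sum_{x\ne y}\langle A_yA_x^\dagger\rangle\ge1-4\eta-|\Lambda|^{-1}. \tag{S10}
$$

This bound is uniform in the allowed $\beta$, so it also holds in the ground state.

Write $Q^\dagger=A^\dagger F$, where $F$ is diagonal and $F^2\ge n_an_b^q$. Let $P$ project onto the states with $n_\alpha\ge(1-\eta)\bar n_\alpha$ for both species. By (S1) and $\langle\Phi\rangle\le Cc$, we have $\langle1-P\rangle\le Cc$. The Gibbs operator has nonnegative entries, so for $x\ne y$,

$$
\frac{\langle Q_x^\dagger Q_y\rangle}{\bar n_a\bar n_b^{\,q}}
\ge(1-\eta)^r\langle P_yA_yA_x^\dagger P_x\rangle
\ge(1-\eta)^r\big(\langle A_yA_x^\dagger\rangle-C\sqrt c\big).
$$

Together with (S10), this proves (i) after replacing $\eta$ by a sufficiently small multiple of itself.

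Finally, let $\beta\to\infty$ in (S9), so that $s\ge k_*$. The limit of $G(x,y)$ is at most

$$
\max_{N_0}e^{-k_*[E(N_0+r)-E_0]},
$$

where $N_0$ runs over the ground-state particle numbers. This proves the second statement of (iii).

### S4. Exponential decay and the charge gap

Put $\xi=(2d+2)e^2$. Now choose $\tau\in[8\ln\xi,16\ln\xi]$ such that $M=\beta/\tau$ is an integer. For a cell $\kappa$, define

$$
Y_\kappa=e^{\Phi_\kappa/8}\,\xi^{\#\{\text{events in }\kappa\}} .
$$

For any set $B$ of cells and any sources on window boundaries,

$$
\int w\prod_{\kappa\in B}Y_\kappa\,d\omega\le Z\,e^{|B|}. \tag{S11}
$$

To see this, let $B_j$ be the sites of $B$ in window $j$. An event touches at most two cells. By positivity of the weights, the left side is therefore at most the trace obtained by using

$$
H_j=H-\sum_{x\in B_j}\big(\Phi_x/8+\xi^2T_x\big)
$$

in window $j$. By (S2), $H_j\ge H-\sum_x\lambda_x\Phi_x-Cc|B_j|$, with $0\le\lambda_x\le1/4$ and $\sum_x\lambda_x\le|B_j|/4$. Lemma 1 and (S3) give the bound $Ze^{Cc\tau|B|}$, which implies (S11) for small $c$.

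Call a cell *active* if it contains an event, borders a source, or has $m\ne0$. Since $m=rn_a-n$, an inactive cell holds a constant number of atoms divisible by $r$. An active cell that borders no source has $Y_\kappa\ge\xi$.

Two cells are *adjacent* if they are consecutive in time at one site, or at neighbouring sites in one window. There are at most $(2d+2)^\ell$ self-avoiding sequences of $\ell$ adjacent cells that start at, or next to, a given cell. By (S11), the configurations in which one of these sequences consists of active cells bordering no source have total weight at most

$$
Z\,\big[(2d+2)\,e/\xi\big]^\ell=Z\,e^{-\ell}. \tag{S12}
$$

Consider a connected component of active cells. Every hop joins two cells of the same component, and conversions conserve $n$. Wherever the component begins or ends in time at a site, that site holds a multiple of $r$ atoms. Consequently, the number of atoms in the component changes modulo $r$ only at its sources. In particular, its total source charge is divisible by $r$.

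**Proof of (ii).** The operator $O_x^\dagger O_y$ creates sources at time zero on the two supports, multiplied by a polynomially bounded function of their occupations. At each site $z$ of the supports, with $\kappa$ its cell in the first window,

$$
n_z(0^+)\le\tau^{-1}\!\int_\kappa n\,ds+\#\{\text{events in }\kappa\},\qquad n\le\bar n+2/\epsilon+\Phi/8 .
$$

The amplitude is therefore at most $C_O\prod Y_\kappa$, with the product over these finitely many cells. Here $C_O$ may depend on the couplings, but not on $L$ or $\beta$. Equation (S11) now gives a uniform bound on $|\langle O_x^\dagger O_y\rangle|$, which handles bounded $|x-y|$.

Suppose that the supports are disjoint. The charge of $O$ is not divisible by $r$, so some active component touches both supports. It contains a self-avoiding sequence that starts next to a source cell and has at least $|x-y|-C_O$ cells bordering no source. Repeat the estimate (S12), adding the finitely many source cells to $B$. This gives

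$$
|\langle O_x^\dagger O_y\rangle|\le C_O\,e^{-|x-y|}.
$$

**Proof of the gap in (iii).** Take a configuration without sources. If an active component misses some window entirely, its atom number is divisible by $r$ at all times. Thus, if $r\nmid N$, some component meets every window.

That component contains a self-avoiding sequence of $\lfloor M/2\rfloor$ active cells starting in the first window. By (S12),

$$
e^{-\beta E(N)}\le|\Lambda|\,e^{-\lfloor M/2\rfloor}Z .
$$

Since $M\ge\beta/(16\ln\xi)$, letting $\beta\to\infty$ gives $E(N)-E_0\ge1/(32\ln\xi)$. This completes the proof of the theorem. ∎
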